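\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\bm\lambda}}
\newcommand{\bz}{{\bm z}}
\newcommand{\bw}{{\bm w}}
\newcommand{\fD}{\mathfrak D}
\newcommand{\lle}{\leqslant}
\newcommand{\gge}{\geqslant}

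\begin{document}

\title[Completeness of Bethe ansatz for periodic spin chains]{Completeness of Bethe ansatz for periodic XXX spin chains associated with $\gl(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that periodic XXX spin chains associated with $\gl(m|n)$ are perfectly integrable when the sites carry arbitrary polynomial modules or, more generally, arbitrary unitarizable oscillator modules. The evaluation points are subject to a non-resonance condition which holds for every homogeneous chain. On each space of singular vectors, the Bethe algebra is the algebra of functions on an explicit scheme of spaces of polynomials, and it acts by its regular representation. As an application, we treat the $\mathfrak{psu}(2,2|4)$ chain whose Hamiltonian is the one-loop dilatation operator of planar $\mc N=4$ super Yang--Mills theory. For every length, its Bethe algebra has simple spectrum on singular vectors, and its multiplets correspond bijectively to the solutions of the Q-system of Marboe and Volin.
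\end{abstract}

\maketitle

\section{Introduction}
The Bethe ansatz replaces the diagonalization of an integrable model by a system of algebraic equations. It is complete if the solutions correspond bijectively to the eigenvectors. The question is most delicate for periodic homogeneous spin chains. There no parameter can be taken generic, and the usual Bethe ansatz equations have both singular and spurious solutions.

For the $\gl(1|1)$ Gaudin models, Lu \cite{Lu22} proved completeness in a strong form: the Bethe algebra acts cyclically on singular vectors, and its image is an explicit Frobenius algebra. He calls this property \emph{perfect integrability} and conjectures it for Gaudin models and XXX spin chains in general \cite{Lu20}. The prototype is the theorem of Mukhin, Tarasov, and Varchenko \cite{MTV09} on $\gl(N)$ Gaudin models. For Gaudin models associated with $\gl(m|n)$, see \cite{CL25,CCL26}.

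For periodic XXX chains with coinciding evaluation points, results of this kind are known for $\gl(2)$ \cite{MTV09b,Tar18}, for $\gl(1|1)$ \cite{LM21}, and for chains of vector representations of $\gl(N)$ \cite{MTV14} and of $\gl(m|n)$ \cite{CLV22}. They leave out higher representations in higher rank, as well as non-compact chains of higher rank. The best known non-compact example is the $\mathfrak{psu}(2,2|4)$ chain of planar $\mc N=4$ super Yang--Mills theory \cite{Bei04,BS03}. Marboe and Volin \cite{MV18} proposed that its spectrum is given by the polynomial solutions of a Q-system on a Young diagram, and supported this by extensive computations.

\medskip

Our results are as follows. Consider a chain of oscillator modules of $\gl(m|n)$, see Section \ref{sec:osc}, with evaluation points $z_1,\dots,z_\ell$. Assume that $z_i-z_j$ is an integer only if $z_i=z_j$ and the two sites carry the same module.
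\begin{itemize}
\item On the singular vectors of each weight, the Bethe algebra is the algebra of functions on an explicit finite scheme $Y$ of spaces of polynomials. It is a Frobenius algebra and acts by its regular representation. Thus the eigenvectors, up to proportionality, correspond bijectively to the points of $Y$. See Theorems \ref{thm:even} and \ref{thm:super}. To our knowledge, for homogeneous chains this is new already for $\gl(N)$.
\item For homogeneous chains of modules of rectangular shape, the Bethe algebra is diagonalizable with simple spectrum.
\item For chains of singleton modules, the points of $Y$ are exactly the solutions of the Q-system of Marboe and Volin, see Theorem \ref{thm:Q}. In particular, for the $\mathfrak{psu}(2,2|4)$ chain this system produces every multiplet exactly once, together with its one-loop energy. See Corollary \ref{cor:SYM}.
\end{itemize}
We do not treat twisted chains or other integer differences of evaluation points. So the conjecture of \cite{Lu20} for arbitrary irreducible Yangian modules is not settled here.

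\medskip

For generic $z_i$, the scheme $Y$ is an intersection of Schubert cells, as in \cite{MuV03,MTV09}. When the points collide, we impose the Schubert conditions over a non-reduced ring. The main step is cyclicity. We add many auxiliary sites carrying the vector representation. Over the space of all evaluation points, the spectrum of the longer chain lies on a \emph{smooth} variety, and this forces the singular vectors to form a line bundle on it. Then we fuse the auxiliary sites into one-dimensional modules, which recovers the original chain as a quotient.

The passage from $\gl(N)$ to $\gl(m|n)$ uses Howe duality. It is in the spirit of the reductions for Gaudin models in \cite{CL25,CCL26}, and of the observation in \cite{MV18} that one Young diagram serves both compact and non-compact algebras.

\medskip

Section \ref{sec:pre} recalls oscillator modules and transfer matrices. Section \ref{sec:poly} studies spaces of polynomials, Schubert conditions, and Q-systems. The main theorems are stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}.

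\section{Preliminaries}\label{sec:pre}
\subsection{Lie superalgebra $\gl(m|n)$ and its oscillator modules}\label{sec:osc}
Let $E$ be a vector superspace of dimension $m|n$ with a homogeneous basis indexed by a set $I$. Write $|a|$ for the parity of $a\in I$, and set $\sdim E=m-n$. Let $e_{ab}$ be the standard basis of $\gl(E)=\gl(m|n)$. Fix a decomposition $I=I_-\sqcup I_+$. Then $E=E_-\oplus E_+$, and we write $\dim E_\pm=m_\pm|n_\pm$.

For $d\gge1$, take oscillators $\psi_{a\alpha},\psi^*_{a\alpha}$, where $a\in I$ and $1\lle\alpha\lle d$, of parity opposite to $|a|$. Their only non-zero supercommutators are $[\psi_{a\alpha},\psi^*_{a\alpha}]=1$. Let $\mc F_d(E)$ be the Fock space whose vacuum is annihilated by $\psi_{a\alpha}$ for $a\in I_+$ and by $\psi^*_{a\alpha}$ for $a\in I_-$. The algebra $\gl(E)$ acts by $e_{ab}=\sum_\alpha\psi^*_{a\alpha}\psi_{b\alpha}$. The group $\GL(d)$ fixes the vacuum and acts on the index $\alpha$, with $\psi^*$ in the vector representation. Let $U_\xi$ be the irreducible $\GL(d)$-module of highest weight $\xi=(\xi_1\gge\dots\gge\xi_d)\in\Z^d$.

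\begin{thm}[\cite{CLZ04}]\label{thm:howe}
We have $\mc F_d(E)=\bigoplus_\xi L_E(\xi)\otimes U_\xi$, where the non-zero $L_E(\xi)$ are pairwise non-isomorphic irreducible unitarizable highest weight $\gl(E)$-modules. Moreover, $L_E(\xi)\ne0$ if and only if at most $n_+$ entries of $\xi$ are greater than $m_+$ and at most $n_-$ entries are less than $-m_-$.\qed
\end{thm}

We call the $L_E(\xi)$ \emph{oscillator modules}, and \emph{singleton modules} if $d=1$.

\begin{eg}\label{eg:osc}
(1) If $E_-=0$, then the oscillator modules are the irreducible polynomial modules.

(2) Let $E=\C^N$ be purely even, with $\dim E_\pm=N_\pm$. For a partition $\la$ with at most $N$ parts, let $L_\la$ be the irreducible $\gl(N)$-module of highest weight $\la$. If $-N_-\lle\xi_\alpha\lle N_+$ for all $\alpha$, then $L_E(\xi)=L_{\la(\xi)}$, where the partition $\la(\xi)$ has columns of lengths $\xi_\alpha+N_-$.

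(3) If $E_\pm=\C^{2|2}$ and $d=1$, then $L_E(0)$ is the $\mathfrak{psu}(2,2|4)$-module spanned by the fields of $\mc N=4$ super Yang--Mills theory and their derivatives \cite{Bei04}.
\end{eg}

Let $\bm\xi=(\xi^{(1)},\dots,\xi^{(\ell)})$ with $\xi^{(i)}\in\Z^{d_i}$, and set $d=\sum d_i$. Since $\bigotimes_i\mc F_{d_i}(E)=\mc F_d(E)$, we have
\begin{equation}\label{eq:mult}
\bigotimes_{i=1}^\ell L_E(\xi^{(i)})=\bigoplus_{\eta}L_E(\eta)\otimes M_{\bm\xi,\eta},\qquad
M_{\bm\xi,\eta}=\mathrm{Hom}_{\prod\GL(d_i)}\Big(\bigotimes_iU_{\xi^{(i)}},U_\eta\Big).
\end{equation}
If $L_E(\eta)\ne0$, then $M_{\bm\xi,\eta}$ is identified with the space of singular vectors of the corresponding weight. It does not depend on $E$.

\subsection{Super Yangian}
The Yangian of $\gl(E)$ \cite{Naz91} is generated by the coefficients of series $T_{ab}(u)=\delta_{ab}+O(u^{-1})$. The matrix $T(u)=\sum(-1)^{|a||b|+|b|}E_{ab}\otimes T_{ab}(u)$ satisfies
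\[
R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v),\qquad R(u)=1-\mathsf P/u,
\]
where $\mathsf P$ is the graded flip. The coproduct is $T_{ab}\mapsto\sum_cT_{ac}\otimes T_{cb}$. A $\gl(E)$-module $L$ and $z\in\C$ give the evaluation module $L(z)$, on which
\[
T_{ab}(u)=\delta_{ab}+(-1)^{|a|}e_{ab}/(u-z).
\]

We write $(a,s)$, with $1\lle s\lle\la_a$, for the boxes of a partition $\la$. For $E=\C^N$ we use two standard facts about fusion, see \cite[Chapter 6]{Mol07}. First, $L_\la(z)$ is a subquotient of a tensor product of the modules $\C^N(z+a-s)$, $(a,s)\in\la$. Second, the symmetric square is a submodule of $\C^N(w)\otimes\C^N(w+1)$. Hence
\begin{equation}\label{eq:fusion}
\C^N(w)\otimes\C^N(w+1)\otimes\dots\otimes\C^N(w+N-1)
\end{equation}
has the one-dimensional quotient $\Lambda^N\C^N$, on which $T(u)$ is a scalar matrix.

\subsection{Transfer matrices and Bethe algebra}
The product $T_k(u-k+1)\cdots T_2(u-1)T_1(u)$ preserves the exterior power $\Lambda^kE\subset E^{\otimes k}$. Its supertrace over $\Lambda^kE$ is the \emph{transfer matrix} $\mc T_k(u)$. Set
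\[
\fD_E=\sum_{k\gge0}(-1)^k\mc T_k(u)\tau^k,\qquad(\tau f)(u)=f(u-1).
\]
The coefficients of the series $\mc T_k(u)$ generate the \emph{Bethe algebra}. It is commutative and commutes with $\gl(E)$, see e.g. \cite{MR14}. Therefore its action on $\bigotimes_iL_E(\xi^{(i)})(z_i)$ gives an action on $M_{\bm\xi,\eta}$ whenever $L_E(\eta)\ne0$.

\begin{lem}\label{lem:factor}
Let $E=E'\oplus E''$, with projectors $\pi',\pi''$. Let $H$ be a subspace of a Yangian module which is annihilated by the entries of $\pi'T(u)\pi''$ and preserved by the entries of the two diagonal blocks. Suppose that one of these blocks acts on $H$ as a scalar matrix. Then $\fD_E=\fD_{E'}\fD_{E''}$ on $H$.
\end{lem}
\begin{proof}
Decompose $\Lambda^kE$ by bidegree $(i,j)$ in $E'$ and $E''$. The projector $\pi'^{\otimes i}\otimes\pi''^{\otimes j}$ identifies the component of bidegree $(i,j)$ with $\Lambda^iE'\otimes\Lambda^jE''$ and annihilates the others. Apply this projector to $T_k(u-k+1)\cdots T_1(u)$. On $E\otimes H$ we have $\pi'T=\pi'T\pi'$, so the first $i$ factors act through the block of $E'$. On an input of bidegree $(i,j)$, the last $j$ factors then act through the block of $E''$. Taking supertraces gives $\mc T_k(u)=\sum_{i+j=k}\mc T'_i(u)\mc T''_j(u-i)$.
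\end{proof}

If a block equals $\kappa(u)\,\mathrm{Id}_{E''}$, then $\fD_{E''}=(1-\kappa(u)\tau)^{\sdim E''}$.

Now let $E=\C^N$. For a sequence $\bla=(\la^{(1)},\dots,\la^{(\ell)})$ of partitions with at most $N$ parts, set $L_\bla(\bz)=\bigotimes_iL_{\la^{(i)}}(z_i)$ and
\[
\Pi(u)=\prod_{i=1}^\ell(u-z_i),\qquad\Phi(u)=\prod_{i=1}^\ell\prod_{(a,s)\in\la^{(i)}}(u-z_i+s-a+1).
\]
On $L_\bla(\bz)$ the matrix $\Pi(u)T(u)$ is polynomial, and $\mc T_N(u)$ is the quantum determinant. Hence
\begin{equation}\label{eq:TQ}
\Pi(u)\cdots\Pi(u-k+1)\,\mc T_k(u)\text{ is a polynomial for all }k,\qquad\mc T_N(u)=\frac{\Phi(u)}{\Phi(u-1)}.
\end{equation}

The next lemma goes back to \cite{KR86}.

\begin{lem}\label{lem:normal}
If all $\la^{(i)}$ are equal to the same rectangular partition and all $z_i$ are purely imaginary, then the Bethe algebra is diagonalizable on $L_\bla(\bz)$.
\end{lem}
\begin{proof}
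Use the Hermitian form for which $e_{ab}^\dagger=e_{ba}$ on each site. For rectangular $\la$, the module $(\C^N)^*\otimes L_\la$ has at most two components. So the matrix $\mathbf e=(e_{ab})$ satisfies $\mathbf e^2=\alpha\mathbf e+\beta$ with real $\alpha,\beta$, and $x+\mathbf e$ is proportional to $(-x-\alpha+\mathbf e)^{-1}$. Since $\bar z_i=-z_i$, it follows that
\[
T_{ab}(\bar u)^\dagger=\phi(u)\big(T(-u-\alpha)^{-1}\big)_{ba}
\]
for a scalar series $\phi$. The anti-automorphism $T_{ab}\mapsto T_{ba}$ fixes each $\mc T_k$. The automorphism $T(u)\mapsto T(-u)^{-1}$ sends $\mc T_k$ to $\mc T_{N-k}/\mc T_N$, with changed arguments. For both facts see \cite[Sections 1.6 and 1.10]{Mol07}. Thus the image of the Bethe algebra is closed under adjoints, and so it consists of commuting normal operators.
\end{proof}

\section{Spaces of polynomials and Schubert conditions}\label{sec:poly}
In this section all partitions have at most $N$ parts.

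\subsection{The cell $\Omega_\mu$}
Let $\Omega_\mu$ be the variety of spaces $V\subset\C[u]$ having a basis of monic polynomials $f_1,\dots,f_N$ with $\deg f_a=\mu_a+N-a$. We normalize the basis so that $f_a$ does not contain $u^{\deg f_b}$ for $b\ne a$. The remaining coefficients identify $\Omega_\mu$ with $\C^{|\mu|}$.

Set $v(u)=(f_1(u),\dots,f_N(u))$. Let $\Wr_V(u)$ be the monic polynomial of degree $|\mu|$ proportional to $\det(v(u),\dots,v(u-N+1))$. The map $V\mapsto\Wr_V$ is finite. Indeed, its top degree part for the natural grading is the usual Wronski map, and only the monomial space has usual Wronskian proportional to $u^{|\mu|}$. The space $V$ is annihilated by
\[
\fD_V=\sum_{k=0}^N(-1)^kF_k(u)\tau^k,\qquad
F_k(u)=\frac{\det\big(v(u),\dots,\widehat{v(u-k)},\dots,v(u-N)\big)}{\det\big(v(u-1),\dots,v(u-N)\big)}.
\]
The coefficients of the expansions of the $F_k$ at infinity belong to the algebra $\mc O(\Omega_\mu)$ of regular functions. We need the following part of the main theorem of \cite{MTV14} in the periodic case.

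\begin{thm}[\cite{MTV14}]\label{thm:MTV}
These coefficients generate $\mc O(\Omega_\mu)$. For generic $b_1,\dots,b_{|\mu|}$, the assignment $F_k(u)\mapsto\mc T_k(u)$ defines an action of $\mc O(\Omega_\mu)$ on the space $\big(\bigotimes_j\C^N(b_j)\big)^\sing_\mu$ of singular vectors of weight $\mu$.\qed
\end{thm}

By continuity this holds for all $b_j$. Passing to subquotients, we see that it holds for $L_\bla(\bz)^\sing_\mu$ for all $\bla$ and $\bz$.

\subsection{Schubert conditions with multiplicities}\label{sec:sch}
Let $A$ be a commutative algebra, $V$ an $A$-point of $\Omega_\mu$, and $P\in A[x]$ a monic polynomial. Set
\[
\mathsf R=A[x]/(P),\qquad v_p=v(x-p),\qquad J_\la=\{\la_a+N-a+1\mid1\lle a\lle N\}.
\]
We say that $V$ has \emph{type $\la$ along $P$} if the following two conditions hold.
\begin{enumerate}
\item[(S1)] The vectors $v_j$, $j\in J_\la$, form a basis of $\mathsf R^N$.
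\item[(S2)] For each $p\gge1$, the vector $v_p\in\mathsf R^N$ is a linear combination of the $v_j$ with $j\in J_\la$ and $j\lle p$.
\end{enumerate}
Condition (S1) is open. There are $|\la|$ pairs $1\lle p<j$ with $p\notin J_\la$ and $j\in J_\la$. So, given (S1), condition (S2) consists of $|\la|\deg P$ equations. For $P=x-z$ we obtain the Schubert cell of codimension $|\la|$ for the flag whose $p$-th term consists of the polynomials vanishing at $z-1,\dots,z-p$.

\begin{lem}\label{lem:div}
Let $A=\C$ and let $V$ have type $\la$ along $P$. If $\la$ has $\rho$ boxes $(a,s)$ with $s-a+1=c$, then $P(u+c)^\rho$ divides $\Wr_V(u)$.
\end{lem}
\begin{proof}
We may assume $\rho>0$. The polynomial $\Wr_V(x-c)$ is proportional to $\det(v_c,\dots,v_{c+N-1})$. Exactly $\max(0,1-c)$ of these vectors have non-positive index. Modulo $P$, the others are combinations of the $v_j$ with $j\in J_\la$ and $j<c+N$, and there are $N-\rho-\max(0,1-c)$ such $j$. Thus modulo $P$ all $N$ vectors are combinations of $N-\rho$ vectors. By multilinearity, $P^\rho$ divides the determinant.
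\end{proof}

Fix $\bla$ and $\mu$ with $|\mu|=\sum_i|\la^{(i)}|$. We call $\bz\in\C^\ell$ \emph{admissible} if
\begin{equation}\label{eq:adm}
z_i-z_j\in\Z\quad\Longrightarrow\quad z_i=z_j\ \text{ and }\ \la^{(i)}=\la^{(j)}.
\end{equation}
Set
\[
e=|\mu|+N\ell,\qquad K=N+|\mu|+Ne.
\]
Let $Z\subset\C^\ell$ be the affine open set obtained by imposing \eqref{eq:adm} only for integers of absolute value at most $K$. For each partition $\la$ occurring in $\bla$, set
\[
P_\la(x)=\prod_{i:\,\la^{(i)}=\la}(x-z_i).
\]
For a partition $\nu$, let $\mc Y_\nu\subset\Omega_\nu\times Z$ be the locally closed subscheme of pairs $(V,\bz)$ such that $V$ has type $\la$ along $P_\la$ for all these $\la$. It is cut out in an open set by $|\mu|$ equations. By Lemma \ref{lem:div}, the polynomial $\Phi$ divides $\Wr_V$ at every point of $\mc Y_\nu$. Denote by $Y_{\bla,\mu}(\bz)$ the fiber of $\mc Y_\mu$ over $\bz$.

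\begin{prop}\label{prop:flat}
The map $\mc Y_\mu\to Z$ is flat, and its fibers are finite local complete intersections. If $z_i-z_j\notin\Z$ for all $i\ne j$, then $Y_{\bla,\mu}(\bz)$ coincides with the intersection of the corresponding closed Schubert varieties, and its length is $\dim L_\bla(\bz)^\sing_\mu$.
\end{prop}
\begin{proof}
On $\mc Y_\mu$ we have $\Wr_V=\Phi$, so the fibers are finite. They are given by $|\mu|$ equations in $|\mu|$ variables. This implies the first statement.

For the second, work in the Grassmannian of $N$-dimensional spaces of polynomials of degree less than $N+|\mu|$. A point of the intersection of the closed varieties lies in some $\Omega_{\tilde\mu}$ with $\tilde\mu\subset\mu$, and has types $\tilde\la^{(i)}\supset\la^{(i)}$ along $x-z_i$. Lemma \ref{lem:div} gives $\sum|\tilde\la^{(i)}|\lle|\tilde\mu|$, so all the inclusions are equalities. Hence the intersection is finite and lies in the smooth open cells. Its length is therefore the intersection number, which is the multiplicity of $L_\mu$ in $\bigotimes_iL_{\la^{(i)}}$.
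\end{proof}

\begin{lem}\label{lem:smooth}
For $\nu=(\mu_1+e,\dots,\mu_N+e)$, the scheme $\mc Y_\nu$ is smooth and irreducible of dimension $\ell+Ne$.
\end{lem}
\begin{proof}
The conditions involve only the remainders of the $f_a$ modulo the polynomials $P_\la(u+p)$, $1\lle p\lle\la_1+N$. These polynomials are pairwise coprime on $Z$, and their product has degree at most $e$. The $e$ lowest coefficients of each $f_a$ are coordinates on $\Omega_\nu$. By the Chinese remainder theorem, the coefficients of all the remainders can be included in a system of coordinates on $\Omega_\nu\times Z$ over $Z$.

A solution of (S1) and (S2) is given by an element of $\GL_N(\mathsf R)$ together with arbitrary coefficients of the linear combinations in (S2). So $\mc Y_\nu$ is an open subset of the product of $Z$ and an affine space. Its dimension is $|\nu|+\ell-|\mu|$.
\end{proof}

The next lemma is a difference analog of the determination of exponents at a regular singular point.

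\begin{lem}\label{lem:fuchs}
Let $z_1,\dots,z_\ell\in A$. Let $V$ be an $A$-point of $\Omega_\mu$ such that \eqref{eq:TQ} holds with $F_k$ in place of $\mc T_k$. Let $S$ be a set of sites carrying the same partition $\la$. Suppose that $z_i-z_j+c$ is invertible for all $i\in S$, all $j$, and all integers $|c|\lle N+|\mu|$, except when $j\in S$ and $c=0$. Then $\Wr_V=\Phi$, and $V$ has type $\la$ along $P=\prod_{i\in S}(x-z_i)$.
\end{lem}
\begin{proof}
The series $\Wr_V/\Phi=1+O(u^{-1})$ is invariant under $\tau$, so it equals $1$.

Set $G_k(u)=\Pi(u)\cdots\Pi(u-k+1)F_k(u)\in A[u]$. The equation $\fD_Vv=0$ becomes
\[
\sum_{k=0}^N(-1)^kG_k(u)\,\Pi(u-k)\cdots\Pi(u-N+1)\,v(u-k)=0.
\]
Substitute $u=x+N-p$, where $1\lle p\lle N+|\mu|$, and reduce modulo $P$. The $k$-th term is a multiple of $v_{p+k-N}$. If $p+k-N\lle0$, then it contains the factor $\Pi(x)$ and vanishes. Up to sign, the coefficient of $v_p$ is
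\[
G_N(x+N-p)=\prod_{j=1}^\ell\prod_{a=1}^N\big(x-z_j+\la^{(j)}_a+N-a+1-p\big).
\]
This is invertible in $\mathsf R$ if $p\notin J_\la$. For such $p$, the vector $v_p$ is therefore a combination of $v_1,\dots,v_{p-1}$.

The $f_a$ are monic of distinct degrees less than $N+|\mu|$. By Lagrange interpolation, $v_1,\dots,v_{N+|\mu|}$ generate $\mathsf R^N$. So the $N$ vectors $v_j$, $j\in J_\la$, generate $\mathsf R^N$ and hence form a basis. Both (S1) and (S2) follow.
\end{proof}

\subsection{Q-systems on Young diagrams}
Here it is convenient to use symmetric shifts. Set $(\nabla f)(u)=f(u+\frac12)-f(u-\frac12)$ and
\[
W(f_1,\dots,f_j)=\det\Big(f_a\big(u+\tfrac{j+1}2-b\big)\Big)_{a,b=1}^j,\qquad
f^{[j]}=\prod_{b=1}^jf\big(u+\tfrac{j+1}2-b\big),\qquad f^{[-j]}=1/f^{[j]}.
\]
The sign $\propto$ means equality up to a non-zero constant. For a list of functions $\bm f$, we have the standard identity
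\begin{equation}\label{eq:jac1}
W\big(W(g,\bm f),W(h,\bm f)\big)\propto W(\bm f)\,W(g,h,\bm f).
\end{equation}
Also, for $g_a=W(f_1,\dots,\widehat{f_a},\dots,f_N)$, we have
\begin{equation}\label{eq:jac2}
W(g_1,\dots,g_a)\propto W(f_{a+1},\dots,f_N)\,W(f_1,\dots,f_N)^{[a-1]}.
\end{equation}
See e.g. the appendices of \cite{MuV03}.

Let $\mc R=\C((u^{-1}))[\log u]$. On $\mc R$, the operator $\nabla$ is the product of $d/du$ and an invertible operator. So it is surjective with kernel $\C$.

\begin{lem}\label{lem:flag}
Let $y_0,\dots,y_N$ be non-zero rational functions with $y_N=1$. There exist $f_1,\dots,f_N\in\mc R$ with $W(f_{a+1},\dots,f_N)\propto y_a$ for all $a$. The span of $f_{a+1},\dots,f_N$ is determined by $y_a,\dots,y_N$.
\end{lem}
\begin{proof}
Suppose $f_{a+1},\dots,f_N$ have been found. By \eqref{eq:jac1}, the operator $g\mapsto W(g,f_{a+1},\dots,f_N)$ is proportional to the composition of the operators $g\mapsto W(g,y_{b-1})/y_b$ for $b=N,\dots,a+1$. Each of them is surjective on $\mc R$ with one-dimensional kernel. So $f_a$ exists, and the span of $f_{a+1},\dots,f_N$ is the kernel of the composition.
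\end{proof}

Following \cite{MV17}, a \emph{Q-system on $\mu$} is a family of monic polynomials $Q_{a,s}$, where $0\lle a\lle N$ and $s\gge0$, such that $\deg Q_{a,s}=\sum_{b>a}\max(\mu_b-s,0)$ and
\begin{equation}\label{eq:QQ}
W(Q_{a,s},Q_{a+1,s+1})\propto Q_{a+1,s}\,Q_{a,s+1}\qquad\text{for }s<\mu_{a+1}.
\end{equation}
If only the polynomials and relations with $a\gge a_0$ are given, we speak of a Q-system \emph{on the rows $a>a_0$}. This is a Q-system on the partition $(\mu_{a_0+1},\dots,\mu_N)$. The following fact is known \cite{MV17,CLV22}, and we include a short proof.

\begin{lem}\label{lem:MV}
The formulas $Q_{a,0}\propto W(f_{a+1},\dots,f_N)$ define a bijection between $\Omega_\mu$ and the set of Q-systems on $\mu$.
\end{lem}
\begin{proof}
The polynomials $Q_{a,0}$ determine the Q-system by \eqref{eq:QQ}, and they determine $V$ by Lemma \ref{lem:flag}. We prove existence in both directions by induction on $N+|\mu|$. If $\mu_N=0$, then $f_N=1$. In this case $V\mapsto\nabla V$ is a bijection onto the cell for $N-1$, and it preserves the Wronskians in question.

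Let $\mu_N>0$. The space $\nabla V$ gives the polynomials $Q_{a,s}$ with $s\gge1$, and $Q_{a,1}\propto W(1,f_{a+1},\dots,f_N)$. The relations with $s=0$ follow from \eqref{eq:jac1}. Conversely, given a Q-system, its part with $s\gge1$ comes from a space $V'$. Choose $f_N,\dots,f_1$ successively, so that the $\nabla f_a$ form the basis of $V'$. At each step, both $Q_{a,0}$ and $W(f_{a+1},\dots,f_N)$ solve \eqref{eq:QQ} for $s=0$. After rescaling, they differ by a multiple of $Q_{a+1,1}$. This difference is removed by adding a constant to $f_{a+1}$.
\end{proof}

\section{Main theorems}\label{sec:main}
\subsection{Spin chains associated with $\gl(N)$}
Let $\bla,\mu$ be as in Section \ref{sec:sch}. Write $M=L_\bla(\bz)^\sing_\mu$ and $Y=Y_{\bla,\mu}(\bz)$. Let $\mc B$ be the image of the Bethe algebra in $\End(M)$.

\begin{thm}\label{thm:even}
Let $\bz$ be admissible.
\begin{enumerate}
\item The assignment $F_k(u)\mapsto\mc T_k(u)$ defines an isomorphism $\mc O(Y)\to\mc B$.
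\item The algebra $\mc B$ is a Frobenius algebra, and $M$ is isomorphic to its regular representation. In particular, $\mc B$ is maximal commutative in $\End(M)$.
\item The eigenspaces of $\mc B$ are one-dimensional and correspond bijectively to the points $V\in Y$. The generalized eigenspace of $V$ is cyclic, and its dimension is the multiplicity of $V$ in $Y$.
\item A space $V\in\Omega_\mu$ belongs to $Y$ if and only if the coefficients of $\fD_V$ satisfy \eqref{eq:TQ}.
\item If all $\la^{(i)}$ are equal to the same rectangular partition and all $z_i$ are purely imaginary, then $\mc B$ is diagonalizable and $Y$ consists of $\dim M$ distinct points.
\end{enumerate}
\end{thm}

Parts (3) and (4) say that Baxter's equation, with the requirement that all its solutions be polynomials, gives every eigenvalue and nothing else.

\begin{eg}
Let $N=\ell=2$, $\la^{(1)}=\la^{(2)}=(2)$, $\bz=0$, and $\mu=(2,2)$. This is the singlet of two spins $1$. Set $y=u+2$. The equation $\Wr_V=\Phi$ has the two solutions $\langle y^3,y^2\rangle$ and $\langle y^3-y,\,y^2-\frac13\rangle$. Condition (S2) requires $v_2$ and $v_3$ to be multiples of $v_1$ modulo $x^2$. Only the second space satisfies it.
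\end{eg}

\subsection{Spin chains associated with $\gl(m|n)$}\label{sec:super}
Consider the chain $\bigotimes_iL_E(\xi^{(i)})(z_i)$ and a weight $\eta$ with $L_E(\eta)\ne0$. We assume that the entries of $\eta$ have the same sum as those of $\bm\xi$. Choose $N_\pm\gge2$ greater than the absolute values of all entries of $\bm\xi$ and $\eta$, and set $N=N_-+N_+$. In the notation of Example \ref{eg:osc}, set
\[
\la^{(i)}=\la(\xi^{(i)}),\qquad\mu=\la(\eta),\qquad\kappa(u)=\prod_{i=1}^\ell\frac{u-z_i+d_i}{u-z_i}.
\]

\begin{thm}\label{thm:super}
Suppose that $z_i-z_j\in\Z$ only if $z_i=z_j$ and $\xi^{(i)}=\xi^{(j)}$. Then the image of the Bethe algebra of $\gl(E)$ in $\End(M_{\bm\xi,\eta})$ is isomorphic to $\mc O(Y_{\bla,\mu}(\bz))$. The isomorphism is determined by
\begin{equation}\label{eq:superD}
\fD_E=(1-\kappa(u)\tau)^{\sdim E_--N_-}\;\fD_V\;(1-\tau)^{\sdim E_+-N_+}.
\end{equation}
Statements {\rm(2), (3)}, and {\rm(5)} of Theorem \ref{thm:even} hold for $M=M_{\bm\xi,\eta}$.
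\end{thm}

\subsection{Singleton chains and $\mc N=4$ super Yang--Mills theory}
In the setting of Section \ref{sec:super}, let all sites carry the singleton module $L_E(c)$, where $c\in\Z$. Set $k=N_-+c$. Then each $\la^{(i)}$ is a column of length $k$, and $M_{\bm\xi,\eta}$ is the subspace of weight $(c,\dots,c)$ in the $\GL(\ell)$-module $U_\eta$. Let $\mu^\vee=(\ell-\mu_N,\dots,\ell-\mu_1)$, and put $\mu_0=\ell$ and $\mu_{N+1}=0$.

Choose $0\lle a_0\lle a_1\lle N$ such that
\begin{equation}\label{eq:width}
a_1-a_0\gge(\ell-\mu_{a_0})+\mu_{a_1+1}-1.
\end{equation}
A \emph{two-sided Q-system} consists of a Q-system $Q$ on the rows $a>a_0$ of $\mu$ and a Q-system $Q^\vee$ on the rows $a>N-a_1$ of $\mu^\vee$, such that
\begin{equation}\label{eq:glue}
Q_{a,0}=\Pi^{[k-a]}\,Q^\vee_{N-a,0},\qquad a_0\lle a\lle a_1.
\end{equation}
For $\Pi=u^\ell$, this is the Q-system on a non-compact Young diagram of \cite{MV18}. We have rescaled the shifts, removed the explicit prefactors, and written the two sides of the central line separately.

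The choice $a_0=0$, $a_1=N$ is always allowed. For $\mathfrak{psu}(2,2|4)$, that is, for $E_\pm=\C^{2|2}$ and $c=0$, the cross-shaped diagram corresponds to $a_0=k-2$, $a_1=k+2$. It satisfies \eqref{eq:width}, because $\ell-\mu_{k-2}\lle2$ and $\mu_{k+3}\lle2$ by Theorem \ref{thm:howe}. So does every larger choice of rows.

\begin{thm}\label{thm:Q}
Suppose that no difference $z_i-z_j$ is a non-zero integer. Then the two-sided Q-systems correspond bijectively to the eigenvectors of the Bethe algebra in $M_{\bm\xi,\eta}$, up to proportionality. If all $z_i$ are purely imaginary, in particular if $\bz=0$, then there are exactly $\dim M_{\bm\xi,\eta}$ two-sided Q-systems, and the corresponding eigenvectors form a basis.
\end{thm}

The bijection is explicit. A point $V\in Y$ corresponds to the system with $Q_{a,0}\propto W(f_{a+1},\dots,f_N)$, where now $f_1,\dots,f_N$ is the basis of the shifted space
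\[
\bar V=\big\{f\big(u-1-\tfrac{N-k}2\big)\mid f\in V\big\}.
\]

Let $E_\pm=\C^{2|2}$, $c=0$, $\bz=0$, and $\ell\gge2$. For two sites, $L_E(0)\otimes L_E(0)=\bigoplus_{j\gge0}L_E((j,-j))$. Up to normalization, the one-loop dilatation operator is $\mc H=\sum_{i\in\Z/\ell}\mc H_{i,i+1}$, where $\mc H_{i,i+1}$ acts on the $j$-th component by $2(1+\frac12+\dots+\frac1j)$, see \cite{Bei04}. Single-trace operators are the vectors fixed by the graded cyclic shift.

\begin{cor}\label{cor:SYM}
The multiplets $L_E(\eta)$ in the $\mathfrak{psu}(2,2|4)$ chain of length $\ell$, in the decomposition defined by the Bethe algebra, correspond bijectively to the two-sided Q-systems with $a_0=k-2$ and $a_1=k+2$. For such a system, there is a Wronskian $q$ of $N-k$ elements of $\bar V$ with $q(\frac12)\ne0$. One can take $q=Q_{k,0}$ if $Q_{k,0}(\frac12)\ne0$. On the multiplet, the cyclic shift in a suitable direction and $\mc H$ act, respectively, by
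\[
\frac{q(-\frac12)}{q(\frac12)}\qquad\text{and}\qquad\frac{q'(\frac12)}{q(\frac12)}-\frac{q'(-\frac12)}{q(-\frac12)}.
\]
\end{cor}

\section{Proof of main theorems}\label{sec:proof}
\subsection{Cyclicity}
\begin{prop}\label{prop:cyc}
If $\bz^0$ is admissible, then $M=L_\bla(\bz^0)^\sing_\mu$ is a cyclic module over the Bethe algebra.
\end{prop}
\begin{proof}
We may assume $M\ne0$. Let $\nu$ be as in Lemma \ref{lem:smooth}. Consider the longer chain
\[
\widetilde L(\bz,\bw)=L_\bla(\bz)\otimes\C^N(w_1)\otimes\dots\otimes\C^N(w_{Ne}).
\]
Its space $\widetilde M$ of singular vectors of weight $\nu$ is non-zero and does not depend on the parameters. Let $B\subset Z\times\C^{Ne}$ be the affine open set where the $w_j$ are distinct and no $z_i-w_j$ is an integer of absolute value at most $K$. The $w_j$ are allowed to differ from each other by non-zero integers. By Theorem \ref{thm:MTV}, the free $\mc O(B)$-module $\mc M=\widetilde M\otimes\mc O(B)$ is a coherent sheaf on $\Omega_\nu\times B$.

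Define $X\subset\Omega_\nu\times B$ by the conditions
\[
(V,\bz)\in\mc Y_\nu,\qquad\Wr_V(u)=\Phi(u)\prod_{j=1}^{Ne}(u-w_j+1).
\]
Apply Lemma \ref{lem:fuchs} to the longer chain, with $A$ the image of $\mc O(\Omega_\nu\times B)$ in $\End(\mc M)$. It shows that $\Spec A$ is a subscheme of $X$. So $\mc M$ is a coherent sheaf on $X$.

On the reduced scheme $\mc Y_\nu$, the ratio $\Wr_V/\Phi$ is a monic polynomial of degree $Ne$. A point of $X$ is a point of $\mc Y_\nu$ together with an ordering of the roots of this polynomial, which are distinct. Hence $X$ is a principal $\mathfrak S_{Ne}$-bundle over an open subset of $\mc Y_\nu$. By Lemma \ref{lem:smooth}, $X$ is smooth of dimension $\ell+Ne=\dim B$, and $\mathfrak S_{Ne}$ permutes its components transitively. The map $X\to B$ has finite fibers, so every component dominates $B$.

Since $\mc M$ is free over $\mc O(B)$, local coordinates on $B$ form a regular sequence on each non-zero stalk of $\mc M$. Such a stalk therefore has depth $\dim X$ over a regular local ring of dimension $\dim X$. By the Auslander--Buchsbaum formula, $\mc M$ is locally free on $X$.

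We claim that its rank is $1$. For generic $\bw$, permuting the $w_j$ gives isomorphic Yangian modules. So the rank $\rho$ is the same on all components of $X$. For generic $(\bz,\bw)$, the fiber of $X$ is cut out in the fiber of $\mc Y_\nu$ by the equations $\Wr_V(w_j-1)=0$. These equations define the Schubert divisors at the points $w_j$. By Proposition \ref{prop:flat} for the longer chain, the fiber has length $\dim\widetilde M$. Hence $\rho\dim\widetilde M=\dim\widetilde M$, and $\rho=1$.

A line bundle on a finite scheme is trivial. Thus $\widetilde M$ is cyclic over the Bethe algebra at \emph{every} point of $B$.

Finally, let $\bw^0$ consist of $e$ strings $w,w+1,\dots,w+N-1$ with generic starting points. Then $(\bz^0,\bw^0)\in B$. By \eqref{eq:fusion}, the module $\widetilde L(\bz^0,\bw^0)$ maps onto the tensor product of $L_\bla(\bz^0)$ and a one-dimensional module of weight $(e,\dots,e)$. By complete reducibility over $\gl(N)$, this gives a surjection $\widetilde M\to M$. The one-dimensional factor multiplies each $\mc T_k(u)$ by an invertible scalar series, so it does not change the image of the Bethe algebra. Therefore $M$ is cyclic.
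\end{proof}

\subsection{The isomorphism for $\gl(N)$}
\begin{proof}[Proof of Theorem \ref{thm:even}]
Denote the given admissible point by $\bz^0$ and let $\bz$ vary in $Z$. Let $A$ be the image of $\mc O(\Omega_\mu\times Z)$ in $\End(M\otimes\mc O(Z))$. By Lemma \ref{lem:fuchs}, $\Spec A$ is a closed subscheme of $\mc Y_\mu$.

By Proposition \ref{prop:cyc} and Nakayama's lemma, we may shrink $Z$ around $\bz^0$ so that $M\otimes\mc O(Z)$ is a cyclic $A$-module. It is also faithful, so it is isomorphic to $A$. In particular, $A$ is free over $\mc O(Z)$ of rank $\dim M$. The fiber of $A$ at $\bz^0$ acts on $M$ by its regular representation, and so it equals $\mc B$.

By Proposition \ref{prop:flat}, the schemes $\Spec A$ and $\mc Y_\mu$ have the same fibers over all points $\bz$ without integer differences. Since $A$ is flat, the ideal sheaf of $\Spec A$ in $\mc Y_\mu$ vanishes over these points. They are Zariski dense, so the ideal sheaf is torsion over $\mc O(Z)$. But $\mc Y_\mu$ is flat over $Z$, so the ideal sheaf is zero. This proves (1).

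A finite local complete intersection is Gorenstein, so $\mc O(Y)$ is a Frobenius algebra. This gives (2). Part (3) is a general property of the regular representation of a Frobenius algebra, see \cite[Lemma 1.3]{Lu20}. In (4), one implication follows from (1) and \eqref{eq:TQ}, and the other from Lemma \ref{lem:fuchs}. Part (5) follows from (3) and Lemma \ref{lem:normal}.
\end{proof}

\subsection{From $\gl(N)$ to $\gl(m|n)$}
\begin{proof}[Proof of Theorem \ref{thm:super}]
Let $\widetilde E$ be obtained by adding a superspace $C$ to $E_+$ or to $E_-$. Then $\mc F_{d_i}(E)$ is the subspace of $\mc F_{d_i}(\widetilde E)$ in which the new oscillators are in the vacuum state. So the chain $H$ for $E$ is a subspace of the chain for $\widetilde E$. This inclusion comes from a map of $\GL(d)$-modules. In the decomposition \eqref{eq:mult}, it is therefore the identity on the factors $M_{\bm\xi,\eta}$.

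Suppose $C$ is added to $E_+$, and let $b$ be an index of $C$. Then $e_{ab}$ annihilates $\mc F_{d_i}(E)$ for every $a$. By the coproduct formula, $T_{ab}(u)=\delta_{ab}$ on $H$, and the block of $E$ acts on $H$ as the matrix $T(u)$ of the chain for $E$. Lemma \ref{lem:factor} gives
\[
\fD_{\widetilde E}=\fD_E\,(1-\tau)^{\sdim C}\quad\text{on }H.
\]
Suppose $C$ is added to $E_-$, and let $a$ be an index of $C$. Then $(-1)^{|a|}e_{ab}$ acts on $\mc F_{d_i}(E)$ as $d_i\delta_{ab}$ for every $b$. So $T_{ab}(u)=\delta_{ab}\kappa(u)$ on $H$, and in the same way
\[
\fD_{\widetilde E}=(1-\kappa(u)\tau)^{\sdim C}\,\fD_E\quad\text{on }H.
\]

Now take $\widetilde E=E\oplus\C^N$, where $\C^N=\C^{N_-}\oplus\C^{N_+}$ is even. It is an enlargement of both $E$ and $\C^N$. Hence on $M_{\bm\xi,\eta}$ we have
\[
(1-\kappa\tau)^{N_-}\,\fD_E\,(1-\tau)^{N_+}=\fD_{\widetilde E}=(1-\kappa\tau)^{\sdim E_-}\,\fD_{\C^N}\,(1-\tau)^{\sdim E_+}.
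\]
The outer factors are invertible scalar series in $\tau$. So the Bethe algebras of $\gl(E)$ and $\gl(N)$ have the same image in $\End(M_{\bm\xi,\eta})$. For $\gl(N)$, this space is $L_\bla(\bz)^\sing_\mu$ by Example \ref{eg:osc}, and $\bz$ is admissible. It remains to apply Theorem \ref{thm:even}.
\end{proof}

\subsection{The Q-system}
Set $r=N-k$. For a column $\la$ of length $k$, we have $J_\la=\{1,\dots,N+1\}\setminus\{r+1\}$. For the basis $f_1,\dots,f_N$ of $\bar V$, define
\begin{equation}\label{eq:dual}
f_a^\vee=W(f_1,\dots,\widehat{f_a},\dots,f_N)\big/\Pi^{[k-1]}.
\end{equation}

\begin{lem}\label{lem:dual}
A space $V\in\Omega_\mu$ belongs to $Y$ if and only if $W(f_1,\dots,f_N)\propto\Pi^{[k]}$ and all $f_a^\vee$ are polynomials.
\end{lem}
\begin{proof}
For an interval $S\subset\Z$ with $|S|\lle N$, let $\omega_S(x)$ be the exterior product of the vectors $v(x-p)$, $p\in S$. Call $S$ \emph{central} if it contains $[1,r+1]$. The first condition of the lemma says that $\Wr_V=\Phi$. The integer shifts of $\Pi$ are pairwise coprime. So the second condition says that $\Pi(x)$ divides $\omega_S(x)$ for all central $S$ with $|S|=N-1$. If $V\in Y$, then $\Pi$ divides $\omega_{[1,r+1]}$, and both conditions hold.

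Conversely, let $z$ be a root of $\Pi$ of multiplicity $h$. Let $\iota(S)$ be the order of vanishing of $\omega_S$ at $z$. It is non-decreasing in $S$. For $|S|=N$, the first condition gives $\iota(S)=h$ if $S$ is central, and $\iota(S)=0$ otherwise. The second gives $\iota(S)=h$ for central $S$ with $|S|=N-1$.

For $|S|\lle N-2$, let $S'$ and $S''$ be the two extensions of $S$ by one point. Work over the local ring at $z$, modulo the saturation of the span of the vectors indexed by $S$. There the two new vectors vanish to orders $\iota(S')-\iota(S)$ and $\iota(S'')-\iota(S)$. Hence
\[
\iota(S'\cup S'')\gge\iota(S')+\iota(S'')-\iota(S).
\]
By descending induction on $|S|$, we get $\iota(S)=h$ for all central $S$, and in particular for $S=[1,r+1]$.

The intervals $[1-k,r]$ and $[2,N+1]$ have length $N$ and are not central. The first shows that $v_1,\dots,v_r$ are independent at $z$. So $v_{r+1}$ is their linear combination modulo $(x-z)^h$. The second shows that $v_1,\dots,v_{N+1}$ have rank $N$ at $z$. This gives (S1) and (S2).
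\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
By Theorem \ref{thm:super}, it suffices to identify two-sided Q-systems with the points of $Y$. If $W(f_1,\dots,f_N)\propto\Pi^{[k]}$, then \eqref{eq:jac2} gives
\begin{equation}\label{eq:dualW}
W(f_1^\vee,\dots,f_a^\vee)\propto W(f_{a+1},\dots,f_N)\big/\Pi^{[k-a]}.
\end{equation}
For $V\in Y$, the $f_a^\vee$ are polynomials of degrees $\ell-\mu_a+a-1$, so they span a point of $\Omega_{\mu^\vee}$. By Lemma \ref{lem:MV} and \eqref{eq:dualW}, we obtain a two-sided Q-system. This system determines all the Wronskians $W(f_{a+1},\dots,f_N)$, and hence it determines $V$.

Conversely, take a two-sided Q-system. Set $y_a=Q_{a,0}$ for $a\gge a_0$, and $y_a=\Pi^{[k-a]}Q^\vee_{N-a,0}$ for $a\lle a_1$. This is consistent by \eqref{eq:glue}, and $y_0=\Pi^{[k]}$. Choose $f_1,\dots,f_N\in\mc R$ as in Lemma \ref{lem:flag}, and define $f_a^\vee$ by \eqref{eq:dual}. Set
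\[
\gamma=\ell-\mu_{a_0}+a_0,\qquad\gamma'=\mu_{a_1+1}+N-a_1.
\]
Then $\gamma+\gamma'\lle N+1$ by \eqref{eq:width}. Lemmas \ref{lem:flag} and \ref{lem:MV}, together with \eqref{eq:dualW}, give the following.
\begin{itemize}
\item The $f_a$ are polynomials for $a>a_0$. They have degree less than $\gamma'$ for $a>a_1$.
\item The $f_a^\vee$ are polynomials for $a\lle a_1$. They have degree less than $\gamma$ for $a\lle a_0$.
\end{itemize}
We show that the remaining functions are polynomials too. Expanding a determinant along a row, we find that
\[
\sum_{a=1}^N(-1)^af_a(u+j)f_a^\vee(u)\in\C[u]\qquad\text{for }j=-\tfrac N2,-\tfrac N2+1,\dots,\tfrac N2.
\]
Indeed, the sum is zero for $|j|<N/2$, and it is proportional to $\Pi(u\pm k/2)$ for $j=\pm N/2$. Take the $\gamma'$-th difference in $j$. The terms with $a>a_1$ disappear, and the terms with $a_0<a\lle a_1$ are polynomials. After a shift of $u$, we get
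\[
\sum_{a\lle a_0}(-1)^a(\nabla^{\gamma'}f_a)(u)\,f_a^\vee(u-j)\in\C[u]
\]
for $N+1-\gamma'\gge\gamma$ consecutive values of $j$.

Thus $\sum_{a\lle a_0}(-1)^a(\nabla^{\gamma'}f_a)(u)f_a^\vee(t)$ is a polynomial in $t$ of degree less than $\gamma$ whose values at $\gamma$ points $t=u-j$ lie in $\C[u]$. The differences of these points are non-zero constants. By Lagrange interpolation, its coefficients lie in $\C[u]$. The $f_a^\vee$ are linearly independent, so $\nabla^{\gamma'}f_a$ is a polynomial for $a\lle a_0$. Hence $f_a$ is a polynomial. The same argument with $f$ and $f^\vee$ interchanged shows that all $f_a^\vee$ are polynomials.

Since $\deg y_a=\sum_{b>a}\mu_b$ for all $a$, the span of the $f_a$ lies in $\Omega_\mu$. By Lemma \ref{lem:dual}, it equals $\bar V$ for some $V\in Y$. This point gives back the original two-sided Q-system.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SYM}]
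The first statement is Theorem \ref{thm:Q}. The projector to the $j$-th component at two neighboring sites acts on $M_{\bm\xi,\eta}\subset U_\eta$ as an isotypic projector for the corresponding subgroup $\GL(2)$. So it does not depend on $E$. The graded flip acts on this component by $(-1)^j$, and so does the usual flip of $\Lambda^k\C^N\otimes\Lambda^k\C^N$. Hence we may compute in the $\gl(N)$ chain with sites $\Lambda^k\C^N$.

The local factor of $\mc T_k(x+k-1)$, transposed in the auxiliary space, is the fused R-matrix on $\Lambda^k\C^N\otimes\Lambda^k\C^N$. It acts on the $j$-th component by
\[
\frac{x+k}{x}\prod_{i=1}^j\frac{x-i}{x+i},
\]
see \cite{KRS81}. Therefore, with $\mc S$ a cyclic shift,
\[
\Big(\frac x{x+k}\Big)^\ell\mc T_k(x+k-1)=\mc S\big(1-x\mc H+O(x^2)\big).
\]
Since $F_N(x+k-1)=((x+k)/x)^\ell$, the eigenvalue of the left-hand side at $V$ is
\[
\frac{\det(v_{1-k},\dots,v_0,v_2,\dots,v_{r+1})}{\det(v_{1-k},\dots,v_0,v_1,\dots,v_r)}.
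\]
The denominator does not vanish at $x=0$. By (S2), we have $v_2\wedge\dots\wedge v_{r+1}\equiv\theta\,v_1\wedge\dots\wedge v_r$ modulo $x^\ell$ for some $\theta(x)$. So the eigenvalue is congruent to $\theta$.

The coordinates of these two exterior products are $q(x-\frac12)$ and $q(x+\frac12)$, where $q$ runs over the Wronskians of $r$ elements of $\bar V$. Some $q$ has $q(\frac12)\ne0$, and for any such $q$ we get $\theta\equiv q(x-\frac12)/q(x+\frac12)$ modulo $x^\ell$. As $\ell\gge2$, comparing the first two Taylor coefficients gives both formulas.
\end{proof}

\end{document}
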